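\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\ii}{{\rm i}}
\newcommand{\meV}{\,{\rm meV}}
\newcommand{\Mee}{{\cal M}_{ee}}

\begin{document}

\title{EXACT VOLUME OF THE REGION IN WHICH\\
CP PHASES SUPPRESS $0\nu2\beta$ DECAY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The CP phases of Majorana neutrinos can cancel the effective mass $\Mee$
that drives neutrinoless double beta decay ($0\nu2\beta$). The size of the
region where this happens has been studied numerically. We compute it
exactly. Suppose that the lightest of any number of light neutrinos carries
more than half of the electron flavor, as in the normal hierarchy. Then
uniform phases and the flat measure in the lightest mass squared make $\Mee$
exactly uniform in the complex plane. The region $|\Mee|\le\epsilon$ thus has
volume $C\epsilon^2$ for every $\epsilon$, with $C$ independent of the mass
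splittings. For three neutrinos we also give closed formulas for the
logarithmic prior and for the inverted hierarchy.
\end{abstract}

\section{Introduction}

Oscillation experiments measure the mixing angles $\theta_{ij}$ and the
splittings $\Delta m^2_{ij}=m_i^2-m_j^2$. They are blind to the lightest mass
and to the Majorana phases in the mixing matrix $U$. Both enter the mass
matrix in the flavor basis,
\begin{equation}
 {\cal M}_{\alpha\beta}=\sum_i U^*_{\alpha i}U^*_{\beta i}\,m_i .
 \label{Mab}
\end{equation}
For three neutrinos two orderings have to be considered:
\begin{enumerate}
\item[(i)] the normal hierarchy (NH), $m_1<m_2<m_3$;
\item[(ii)] the inverted hierarchy (IH), $m_3<m_1<m_2$.
\end{enumerate}
We work in the standard approximation, in which the rate of $0\nu2\beta$
decay mediated by light neutrinos is proportional to $|\Mee|^2$.

G\'o\'zd\'z and Kami\'nski~\cite{GK} showed that in NH the phases can make
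$\Mee$ vanish when $m_1$ lies in a certain window. They stressed that
oscillations therefore do not guarantee the decay. The cancellation had also
been discussed in Refs.~\cite{Vissani,Xing}, and it has been studied for the
other matrix elements~\cite{MR} and with sterile neutrinos~\cite{sterile}.
Xing and Zhao~\cite{XZ} described the shape of the resulting ``well''
analytically and judged its volume from plots. Penedo and Petcov~\cite{PP}
gave the conditions for $|\Mee|$ to exceed 1 and $5\meV$, most recently with
the JUNO data. The probability of falling into the well for random phases has
been evaluated numerically within neutrino anarchy~\cite{anarchy}, by sampling
at fixed $m_1$~\cite{MC}, and in Bayesian analyses~\cite{Bayes}. We know of no
exact expression for the volume of the well in this literature.

Here we derive one. Let $P_x$ denote the probability with respect to uniform
phases, when the lightest mass squared equals $x$. For three neutrinos in NH
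our main result reads
\begin{equation}
 \int_0^\infty P_x\bigl(|\Mee|\le\epsilon\bigr)\,dx=
 \frac{\epsilon^2}{\sqrt{\cos2\theta_{13}\,
 (\cos^4\theta_{13}\cos^22\theta_{12}-\sin^4\theta_{13})}} .
 \label{main}
\end{equation}
This holds for every $\epsilon>0$, with no expansion in any parameter, and the
mass splittings drop out. We prove the corresponding law for any number of
neutrinos and determine which elements of ${\cal M}$ obey it. We also treat
other priors and the inverted hierarchy.

Two classical ideas are related to the proof. Summing inverse Jacobians over
all roots of a polynomial is the device behind Boole's
identity~\cite{Boole}. The formal Fourier transform of our uniformity law is a
discontinuous Bessel integral of the Sonine--Gegenbauer type~\cite{Watson}.
The derivations below are self-contained and use neither of these results.

\section{Calculations and Results}

For illustration we use rounded NH parameters within the ranges quoted in
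Ref.~\cite{PP}:
\begin{equation}
\begin{aligned}
 \Delta m^2_{21}&=7.5\times10^{-5}\,{\rm eV}^2, &\qquad \sin^2\theta_{12}&=0.309,\\
 \Delta m^2_{31}&=2.5\times10^{-3}\,{\rm eV}^2, & \sin^2\theta_{13}&=0.022 .
\end{aligned}
\label{data}
\end{equation}
All numbers below come from inserting these values into closed formulas.

Consider $N\ge2$ neutrinos with distinct masses. Each element (\ref{Mab}) has
the form
\begin{equation}
 M=\sum_{i=1}^N w_i m_i e^{\ii\phi_i},\qquad
 w_i=|U_{\alpha i}U_{\beta i}|,\qquad m_i=\sqrt{x+d_i},
 \label{M}
\end{equation}
where $\min_i d_i=0$. The weights $w_i$, which we take to be positive, and the
splittings $d_i$ are fixed oscillation parameters. The $\phi_i$ contain the
Majorana phases and an overall phase that does not affect $|M|$. We take them
independent and uniform, and write $\langle\cdot\rangle$ for the average over
them.

We number the states so that $w_1$ is the largest weight, and put
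$W=\sum_{j>1}w_j$ and $\omega_i=w_ie^{\ii\phi_i}$. State 1 is called
\emph{dominant} if $w_1>W$. For $\Mee$ this means $|U_{e1}|^2>1/2$, which the
usual $\nu_1$ satisfies with $|U_{e1}|^2\simeq0.68$. The quantities to be
computed are
\begin{equation}
 \mu(\Omega)=\int_0^\infty P_x(M\in\Omega)\,dx,\qquad
 V(\epsilon)=\mu\bigl(\{|z|\le\epsilon\}\bigr),
\end{equation}
where $\Omega$ is a Borel subset of the complex plane. When there is a dominant
state we define
\begin{equation}
 C=\Bigl\langle\frac1{|\sum_i\omega_i|^2}\Bigr\rangle
  =\Bigl\langle\frac1{w_1^2-|\sum_{j>1}\omega_j|^2}\Bigr\rangle .
 \label{C}
\end{equation}
The second form follows by averaging over $\phi_1$ with
\begin{equation}
 \bigl\langle(k+l\cos\phi)^{-1}\bigr\rangle=(k^2-l^2)^{-1/2},\qquad k>|l| .
 \label{cos}
\end{equation}

\paragraph{The lightest state is dominant.}
We begin with $w_1>W$ and $d_1=0$. The shifts $\phi_j\to\phi_j+\pi$ preserve
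the measure. We may therefore fix $\phi_2,\dots,\phi_N$, average first over the
$n=2^{N-1}$ sign patterns $\sigma=(\sigma_2,\dots,\sigma_N)$, and average over
the phases at the end. Put $\zeta=m_1e^{\ii\phi_1}$, so that
$dx\,d\phi_1/2\pi=d^2\zeta/\pi$. For the pattern $\sigma$ the matrix element is
\begin{equation}
 \Psi_\sigma(\zeta)=w_1\zeta+S_\sigma(|\zeta|^2),\qquad
 S_\sigma(x)=\sum_{j>1}\sigma_j\omega_j\sqrt{x+d_j}.
\end{equation}

Each function $\sqrt{|\zeta|^2+d_j}$ has Lipschitz constant 1. Hence, for any
$z$, the map $\zeta\mapsto[z-S_\sigma(|\zeta|^2)]/w_1$ is a contraction with
constant at most $W/w_1$. The equation $\Psi_\sigma(\zeta)=z$ thus has exactly
one solution $\zeta_\sigma$. Equivalently, $x_\sigma=|\zeta_\sigma|^2$ is the
only zero on $x\ge0$ of
\begin{equation}
 f_\sigma(x)=w_1^2x-|z-S_\sigma(x)|^2 .
\end{equation}
Since $2|\zeta S_\sigma'|\le W$, the Jacobian of $\Psi_\sigma$ satisfies
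\begin{equation}
 |w_1+\bar\zeta S_\sigma'|^2-|\zeta S_\sigma'|^2
 =w_1^2+2w_1\Re(\bar\zeta S_\sigma')\ge w_1(w_1-W)>0 .
\end{equation}
At $\zeta_\sigma$ we have $w_1\zeta_\sigma=z-S_\sigma$, so the Jacobian there
equals $f_\sigma'(x_\sigma)$. In particular, the zero $x_\sigma$ is simple.
Changing variables from $\zeta$ to $z$ gives, for any measurable $h\ge0$,
\begin{equation}
 \int_0^\infty P_x(M\in\Omega)\,h(x)\,dx=
 \int_\Omega\frac{d^2z}{\pi}\Bigl\langle\frac1n\sum_\sigma
 \frac{h(x_\sigma)}{f_\sigma'(x_\sigma)}\Bigr\rangle .
 \label{change}
\end{equation}

The sum over $\sigma$ can be evaluated without finding the roots. Every
$f_\sigma$ is the same polynomial in $x$ and the quantities
$\sigma_j\sqrt{x+d_j}$. The expressions
\[
 D=\prod_\sigma f_\sigma,\qquad
 E=\sum_\sigma\prod_{\sigma'\ne\sigma}f_{\sigma'}
\]
are even in each square root, so they are polynomials in $x$. For
$x\to+\infty$,
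\[
 \frac{f_\sigma(x)}{x}\longrightarrow
 c_\sigma=w_1^2-\Bigl|\sum_{j>1}\sigma_j\omega_j\Bigr|^2>0 .
\]
Hence $\deg D=n$ and $\deg E<n$. The $n$ numbers $x_\sigma$, counted with
repetitions, are therefore \emph{all} the complex zeros of $D$. Near each of
them $E/D=\sum_\sigma1/f_\sigma$, which fixes the principal parts even if some
$x_\sigma$ coincide. The partial fraction expansion of $E/D$ is thus
\begin{equation}
 \sum_\sigma\frac1{f_\sigma(x)}=
 \sum_\sigma\frac1{f_\sigma'(x_\sigma)\,(x-x_\sigma)},
 \qquad x\ge-d_*,
 \label{pf}
\end{equation}
where $d_*=\min_{j>1}d_j$. Multiplying by $x$ and letting $x\to\infty$ we find
\begin{equation}
 \sum_\sigma\frac1{f_\sigma'(x_\sigma)}=\sum_\sigma\frac1{c_\sigma}.
 \label{key}
\end{equation}
The right-hand side contains neither $z$ nor the splittings, and its phase
average is $nC$. We now use Eq.~(\ref{change}) twice: with $h=1$ and
Eq.~(\ref{key}), and with $h=1/(x+t)$ and Eq.~(\ref{pf}) at $x=-t$. This proves
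the following.

\begin{result}
Let the lightest of $N$ states be dominant. For every complex $z$ and all
$\phi_2,\dots,\phi_N$, exactly one value of $m_1e^{\ii\phi_1}$ gives $M=z$. The
measure $\mu$ has the constant density $C/\pi$ on the whole plane, so that
\begin{equation}
 V(\epsilon)=C\epsilon^2\qquad\hbox{for all }\epsilon>0 .
 \label{flat}
\end{equation}
Moreover, for $0\le t\le d_*$,
\begin{equation}
 \int_0^\infty\frac{P_x(M\in\Omega)}{x+t}\,dx=
 \int_\Omega\frac{d^2z}{\pi}\Bigl\langle
 \frac1{w_1^2t+|z-\sum_{j>1}\omega_j\sqrt{d_j-t}\,|^2}\Bigr\rangle .
 \label{stieltjes}
\end{equation}
\end{result}

The case $z=0$ of the first statement shows that complete suppression is
possible for any $N$, with all phases but one chosen freely. Light sterile
states heavier than $\nu_1$ change $V$ only through the weights, whatever
their masses. Uniformity also gives
$\mu(\{|z+z_0|\le\epsilon\})=C\epsilon^2$. A constant contribution $z_0$ from
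another decay mechanism, with a uniform relative phase, therefore moves the
well without changing its volume.

The measure $dx\prod_id\phi_i$ has a natural origin. The flat measure on
complex symmetric matrices is proportional to
$\prod_{i<j}|m_i^2-m_j^2|\prod_idm_i^2\,dU$, with $dU$ the Haar
measure~\cite{HM}. The first factor depends only on the splittings, and $dU$ is
invariant under rephasing of the columns of $U$. Fixing all oscillation
parameters thus leaves precisely $dx\prod_id\phi_i$. Under the flat measure
$\Mee$ is uniform before any measurement, and by Result~1 it is still uniform
in NH after all oscillation parameters are known.

\paragraph{Three neutrinos in NH, and other priors.}
Let $\lambda(a,b,c)=(a-b-c)^2-4bc$, which is symmetric in its arguments. If one
of three lengths $l_i$ exceeds the sum of the other two, applying
Eq.~(\ref{cos}) twice gives
\begin{equation}
 \Bigl\langle\Bigl|\sum_{i=1}^3l_ie^{\ii\phi_i}\Bigr|^{-2}\Bigr\rangle
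 =\lambda(l_1^2,l_2^2,l_3^2)^{-1/2}.
 \label{three}
\end{equation}
Hence $C=K^{-1/2}$, where
\begin{equation}
 K=\lambda(w_1^2,w_2^2,w_3^2)
  =[(w_1+w_2)^2-w_3^2]\,[(w_1-w_2)^2-w_3^2].
\end{equation}
For $\Mee$ we have $w_1+w_2=\cos^2\theta_{13}$,
$w_1-w_2=\cos^2\theta_{13}\cos2\theta_{12}$ and $w_3=\sin^2\theta_{13}$. This
proves Eq.~(\ref{main}). The values (\ref{data}) give $C\simeq2.74$.

At $m_1=0$ the modulus $|\Mee|$ ranges between
\[
 r_\pm=\Bigl|w_2\sqrt{\Delta m^2_{21}}\pm w_3\sqrt{\Delta m^2_{31}}\Bigr|,
 \qquad r_-\simeq1.52\meV,\quad r_+\simeq3.72\meV .
\]
Since $0\le m_j-\sqrt{d_j}\le m_1$ and $w_1+W=1$, the condition
$|\Mee|\le\epsilon$ requires
\begin{equation}
 r_--\epsilon\le m_1\le\frac{r_++\epsilon}{w_1-W}.
 \label{range}
\end{equation}
For any normalized prior $g(x)\,dx$, Eq.~(\ref{flat}) now gives
\begin{equation}
 C\epsilon^2\inf g\le{\rm Prob}\bigl(|\Mee|\le\epsilon\bigr)
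 \le C\epsilon^2\sup g ,
\end{equation}
with the extrema taken over the range (\ref{range}).

The logarithmic prior can be treated exactly. Set $t=0$ in
Eq.~(\ref{stieltjes}). For $|z|<r_-$, Eq.~(\ref{three}) shows that the average
equals $[(r_+^2-|z|^2)(r_-^2-|z|^2)]^{-1/2}$. Integrating over a disc, with
$dx/x=2\,d\ln m_1$, we obtain for $\epsilon\le r_-$
\begin{equation}
 \int P_x\bigl(|\Mee|\le\epsilon\bigr)\,d\ln m_1=
 \ln\frac{r_++r_-}{\sqrt{r_+^2-\epsilon^2}+\sqrt{r_-^2-\epsilon^2}} .
 \label{log}
\end{equation}
At $\epsilon=1\meV$ this equals $0.103$. The interval from $0.1$ to $100\meV$
contains the range (\ref{range}), so a prior flat in $\ln m_1$ on it gives the
probability $0.103/\ln10^3\simeq1.5\%$.

We can also find how $m_1$ is distributed when the suppression is complete. By
Heron's formula, the three terms of $\Mee$ can close a triangle exactly when
\[
 \lambda\bigl(w_1^2x,\,w_2^2(x+d_2),\,w_3^2(x+d_3)\bigr)
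 \equiv K(x-x_-)(x-x_+)\le0 .
\]
This is the window of Ref.~\cite{GK}, which for the values (\ref{data}) is
$2.39\meV\le m_1\le6.48\meV$. Consider the probability measures
$P_x(|\Mee|\le\epsilon)\,dx/(C\epsilon^2)$ as $\epsilon\to0$. Their supports
are uniformly bounded by Eq.~(\ref{range}). By Eqs.~(\ref{stieltjes}) and
(\ref{cos}), their averages of $1/(x+t)$ tend to
$[(t+x_-)(t+x_+)]^{-1/2}$ for $0<t<d_*$. This is the Stieltjes transform of
the arcsine law on $[x_-,x_+]$, and its values on an interval determine the
measure. Therefore, for every prior density $g$ continuous on $x>0$,
\begin{equation}
 \lim_{\epsilon\to0}\frac{{\rm Prob}(|\Mee|\le\epsilon)}{\epsilon^2}
 =\frac C\pi\int_{x_-}^{x_+}\frac{g(x)\,dx}{\sqrt{(x_+-x)(x-x_-)}} .
 \label{arcsine}
\end{equation}

\paragraph{The lightest state is not dominant.}
We return to general $N$. Suppose first that $w_1>W$, with $d_1$ arbitrary, and
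let $\epsilon>R=\sum_iw_i\sqrt{d_i}$. Fix all the phases, put $\sigma_1=1$, and
define
\[
 g_\sigma(x)=\Bigl|\sum_i\sigma_i\omega_i\sqrt{x+d_i}\Bigr|^2-\epsilon^2,\qquad
 A_\sigma=\sum_i\sigma_i\omega_i,\qquad B_\sigma=\sum_i\sigma_i\omega_id_i .
\]
Then $g_\sigma(0)<0$ and $|A_\sigma|\ge w_1-W>0$, while for large $x$
\begin{equation}
 g_\sigma(x)=|A_\sigma|^2\Bigl[x+\Re\frac{B_\sigma}{A_\sigma}
 -\frac{\epsilon^2}{|A_\sigma|^2}+O(1/x)\Bigr].
 \label{exp}
\end{equation}
So each $g_\sigma$ has a positive zero $X_\sigma$. Reversing the sign of the
first square root is equivalent to reversing all the others. The product
$\prod_\sigma g_\sigma$ is therefore even in every square root, and it is a
polynomial of degree $n$. It follows that $X_\sigma$ is the only positive zero
of $g_\sigma$, and that $g_\sigma\le0$ exactly on $[0,X_\sigma]$. Comparing
$\prod_\sigma g_\sigma=\prod_\sigma|A_\sigma|^2(x-X_\sigma)$ with
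Eq.~(\ref{exp}) at order $x^{n-1}$ gives
\[
 V(\epsilon)=\Bigl\langle\frac1n\sum_\sigma X_\sigma\Bigr\rangle
 =C\epsilon^2-\frac1n\sum_\sigma
 \Re\Bigl\langle\frac{B_\sigma}{A_\sigma}\Bigr\rangle .
\]
Because $w_1>W$, the ratio $B_\sigma/A_\sigma$ has a uniformly convergent
expansion in powers of $1/\omega_1$. Only its constant term $d_1$ survives the
average over $\phi_1$.

Suppose next that $w_1<W$. Then there is a closed, non-collinear polygon with
sides $w_i$. It gives a zero of $\sum_i\omega_i$ at which the differential with
respect to the phases has rank two. The function
$M/\sqrt x=\sum_i\omega_i\sqrt{1+d_i/x}$ is smooth in $1/x$ near zero. By the
implicit function theorem, its density is bounded below by a positive constant
on a fixed disc around the origin, for all large $x$. Thus
$P_x(|M|\le\epsilon)\ge{\rm const}\cdot\epsilon^2/x$ for large $x$, and the
integral over $x$ diverges. We have proved:

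\begin{result}
If $w_1>W$, then $V(\epsilon)=C\epsilon^2-d_1$ for all $\epsilon>R$. If
$w_1<W$, then $V(\epsilon)=\infty$ for all $\epsilon>0$. Hence, apart from the
borderline case $w_1=W$, the measure $\mu$ has a finite constant density if
and only if the lightest state is dominant.
\end{result}

\paragraph{Three neutrinos in any hierarchy.}
For $N=3$ and $w_1>W$ the density $\rho(z)$ of $\mu$ can be found for
$|z|<R$ as well. Put $\Delta_j=m_j^2-m_1^2$, of either sign, and
\begin{align}
 q(y)&=w_1^2y-(1+y)(w_2^2+w_3^2y)=w_3^2(y_+-y)(y-y_-),\\
 p(y)&=(\Delta_2y+\Delta_3)\,q(y)+|z|^2y(1+y).
 \label{cubic}
\end{align}
Dominance gives $0<y_-<y_+$ and $w_3^2(y_+-y_-)=\sqrt K$.

The density exists, because the differential of $M$ with respect to the phases
has rank two unless the three terms are collinear. With
$\zeta_i=m_ie^{\ii\phi_i}$ and $G_j=|\zeta_j|^2-|\zeta_1|^2-\Delta_j$, our
measure is $\delta(G_2)\delta(G_3)\prod_i(d^2\zeta_i/\pi)$. Eliminating
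$\zeta_1=(z-w_2\zeta_2-w_3\zeta_3)/w_1$ gives
\begin{equation}
 \rho(z)=\frac1{\pi w_1^2}\int\frac{d^2\zeta_2\,d^2\zeta_3}{\pi^2}\,
 \delta(G_2)\,\delta(G_3).
 \label{rho}
\end{equation}
By Sard's theorem almost every $z$ is a regular value of $M$. We fix such a
$z\ne0$, so that the delta functions have their usual meaning.

Consider $G(y)=yG_2+G_3$ as a function of $(\zeta_2,\zeta_3)$. Its quadratic
part is a Hermitian form with the matrix
\[
 H(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}
 -\frac{1+y}{w_1^2}\begin{pmatrix}w_2^2&w_2w_3\\w_2w_3&w_3^2\end{pmatrix},
 \qquad \det H(y)=\frac{q(y)}{w_1^2}.
\]
The stationary value of $\sum_ik_i|\zeta_i|^2$ on the plane
$\sum_iw_i\zeta_i=z$ is $|z|^2/\sum_i(w_i^2/k_i)$. Taking $k=(-1-y,\,y,\,1)$,
we see that $G(y)$ has the stationary value $-p(y)/q(y)$.

For $y>0$ the form $H(y)$ is positive on the line $w_2\zeta_2+w_3\zeta_3=0$.
Hence $H(y_\pm)$ are positive semidefinite of rank one. Their sum is twice the
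value of $H$ at the midpoint, and has the determinant
$J=w_3^2(y_+-y_-)^2/w_1^2>0$. They therefore equal $|\xi|^2$ and $|\eta|^2$ in
linear coordinates with $d^2\xi\,d^2\eta=J\,d^2\zeta_2\,d^2\zeta_3$. After
translating and rephasing $\xi$ and $\eta$ we have
\begin{equation}
 F_+\equiv G(y_+)=|\xi|^2+2a\Re\eta-u,\qquad
 F_-\equiv G(y_-)=|\eta|^2+2b\Re\xi-v,
\end{equation}
with $a,b\ge0$ and real $u,v$. Since
$\delta(G_2)\delta(G_3)=(y_+-y_-)\delta(F_+)\delta(F_-)$, Eq.~(\ref{rho})
becomes
\begin{equation}
 \rho(z)=\frac C\pi\,I,\qquad
 I=\int\frac{d^2\xi\,d^2\eta}{\pi^2}\,\delta(F_+)\,\delta(F_-).
\end{equation}

Let $\tau=(y_+-y)/(y-y_-)$, so that $F_++\tau F_-=(1+\tau)G(y)$. The left-hand
side has the stationary value $-T(\tau)/\tau$, where
$T(\tau)=b^2\tau^3+v\tau^2+u\tau+a^2$. Comparing the two stationary values
gives
\begin{equation}
 T(\tau)=\frac{(1+\tau)^3\,p(y)}{w_3^2(y_+-y_-)^2}.
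\end{equation}
The roots of $T$ are thus the images of the roots of $p$. Also $a,b>0$, because
$p(y_\pm)>0$. Consequently $T$ has a negative root $-\kappa$, and
\[
 F_+-\kappa F_-=|\xi-b\kappa|^2-\kappa\,|\eta-a/\kappa|^2 .
\]
In $I$ we may replace $\delta(F_+)$ by $\delta(F_+-\kappa F_-)$. The integral
over $\xi$ then becomes an average over a uniform angle $\chi$, with
$\xi=b\kappa+\sqrt\kappa\,e^{\ii\chi}(\eta-a/\kappa)$. For this $\xi$,
\[
 F_-=\bigl|\eta+b\sqrt\kappa\,e^{-\ii\chi}\bigr|^2
 -\Bigl(v-b^2\kappa+\frac{2ab}{\sqrt\kappa}\cos\chi\Bigr).
\]
The integral over $\eta$ equals 1 if the bracket is positive and 0 if it is
negative. The other two roots of $T$ satisfy $\tau_1+\tau_2=\kappa-v/b^2$ and
$\tau_1\tau_2=a^2/(b^2\kappa)>0$. Therefore
\begin{equation}
 I={\rm Prob}\Bigl(\cos\chi>\frac{\tau_1+\tau_2}{2\sqrt{\tau_1\tau_2}}\Bigr)
 =\frac{|\arg\tau_1|+|\arg\tau_2|}{2\pi}.
\end{equation}
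The last equality holds whether these roots are both positive, both negative,
or complex conjugate. Finally, $\pi-|\arg\tau|$ is the angle that the segment
$[y_-,y_+]$ subtends at $y$, and it vanishes for $\tau=-\kappa$. This proves:

\begin{result}
Let $N=3$ and $w_1>w_2+w_3$. Let $\vartheta_1,\vartheta_2,\vartheta_3\in[0,\pi]$
be the angles that the segment $[y_-,y_+]$ subtends at the roots of the cubic
(\ref{cubic}). Then, for any mass ordering and almost every $z$,
\begin{equation}
 \rho(z)=\frac C\pi\Bigl(1-\frac{\vartheta_1+\vartheta_2+\vartheta_3}{2\pi}\Bigr)
 \le\frac C\pi .
 \label{angles}
\end{equation}
\end{result}

This gives an independent check of Result~1. For $\Delta_2,\Delta_3>0$ the
signs of $p$ at $-\infty$, $0$, $y_-$, $y_+$, $+\infty$ are $+,-,+,+,-$. All
roots are then real and lie outside the segment, so $\rho=C/\pi$.

Eq.~(\ref{angles}) also shows that, for the same mixing angles, the density of
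$\Mee$ in IH nowhere exceeds that in NH. By Result~2 the two agree for
$|z|>R$, and the total volume missing in IH is exactly $\Delta m^2_{13}$.

Table~\ref{tab} collects the consequences for the whole mass matrix. For the
off-diagonal elements the weights are the sides of a unitarity triangle, so
$w_1<W$ whenever the Dirac phase violates CP. The infinite volumes come from
the quasi-degenerate region $x\to\infty$.

\begin{table}[h]
\centering
\caption{Volume of the region $|{\cal M}_{\alpha\beta}|\le\epsilon$ for three
neutrinos, in the standard labeling of the states. The constants $C$ and $R$
are computed from the weights of each element. Where $\epsilon>R$ is required,
smaller $\epsilon$ is covered by Eq.~(\ref{angles}).}
\label{tab}
\medskip
\begin{tabular}{cccc}
\hline
Element & Condition & Hierarchy & $V(\epsilon)$\\
\hline
$ee$ & $|U_{e1}|^2>1/2$ & NH & $C\epsilon^2$\\
$ee$ & $|U_{e1}|^2>1/2$ & IH & $C\epsilon^2-\Delta m^2_{13}$ \ $(\epsilon>R)$\\
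$\mu\mu$, $\tau\tau$ & $|U_{\alpha3}|^2>1/2$ & IH & $C\epsilon^2$\\
$\mu\mu$, $\tau\tau$ & $|U_{\alpha3}|^2>1/2$ & NH &
 $C\epsilon^2-\Delta m^2_{31}$ \ $(\epsilon>R)$\\
$\mu\mu$, $\tau\tau$ & all $|U_{\alpha i}|^2<1/2$ & both & $\infty$\\
$e\mu$, $e\tau$, $\mu\tau$ & Dirac CP violation & both & $\infty$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

It was known that CP phases can suppress $0\nu2\beta$ decay in a window of the
lightest mass. We have obtained the exact volume in which they suppress it
below any given level. If the lightest neutrino carries more than half of the
electron flavor, this volume is $C\epsilon^2$ for any number of light states
and any splittings. For three neutrinos in NH, $C\simeq2.74$.
Eqs.~(\ref{main}) and (\ref{log}) are also sum rules for the curves
$P_x(|\Mee|\le\epsilon)$ at fixed oscillation parameters, whatever prior is
later adopted for the mass.

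The warning of Ref.~\cite{GK} thus takes a sharp form. Under the flat measure
on mass matrices, complete oscillation data with normal hierarchy favor no
value of $\Mee$ over any other, zero included. This measure is not
normalizable, and information on the absolute mass scale does change the
distribution, as Eqs.~(\ref{log}) and (\ref{arcsine}) quantify. We have not
treated the borderline case $w_1=W$. For $N>3$ with a dominant state that is
not the lightest, the density at $|z|<R$ also remains to be found.

\end{document}
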